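# Hyperbolic Monopoles, the Zero-Mass Limit, and Generalized Chiral Potts Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosavian, Yamazaki and Zhou proposed a correspondence between massless hyperbolic SU(n)-monopoles and rapidity curves of the generalized chiral Potts model (gCPM). It rests on the assumption that the spectral data of a monopole have a limit at zero mass. We prove that this limit exists for every compact simple gauge group, every charge and every pattern of symmetry breaking. The convergence is linear in the mass and uniform over the whole moduli space, and we compute the first-order term. We also derive an exact formula, valid at every mass, which shows that spectral curves are defined by positive definite Hermitian forms. We then determine which tuples of chiral Potts curves occur. For every group, they are zero-mass limits exactly when their degrees are equal and their defining $2\times2$ matrices are positive. In degree at least two they never occur at nonzero mass. For SU(n) this gives an unconditional form of the correspondence, with a reality condition that corrects the proposed one.

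## 1 Introduction

This paper compares two families of algebraic curves, one from gauge theory and one from statistical mechanics. We first recall how they are related.

**Hyperbolic Monopoles and Chiral Potts Curves.** A monopole on $\mathbb H^3$ determines spectral curves in the space of geodesics [Ati87, MS96]. Atiyah and Murray noticed that the rapidity curve of the chiral Potts model has the form expected of an SU(2) spectral curve at zero mass [Ati91, AM95]. Moosavian, Yamazaki and Zhou extended the comparison to SU(n)-monopoles of charges $(N,\dots,N)$ and the gCPM of [BKMS91]; see [MYZ25, Proposition 4.1]. A monopole of mass exactly zero is flat, so such statements must be read as statements about a limit. The existence of that limit is an explicit assumption of [MYZ25, §4.1].

**Earlier Work on Small Masses.** Jarvis and Norbury parametrized hyperbolic monopoles by rational maps [JN98] and studied the zero-mass limit of the SU(2) fields [JN97]. Norbury estimated the boundary values of small-mass monopoles for a general group [Nor01]. His constant depends on the rational map and, as he points out, degenerates when the map bubbles.

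For SU(2), Murray, Norbury and Singer identified the boundary value with the polynomial defining the spectral curve and proved that this polynomial is positive definite. They related its zero-mass limit to the rational map by using Norbury's estimate [MNS03]. Norbury and Romão found the exact mass dependence of SU(2) spectral curves in charge two and in some Platonic cases [NR07].

### 1.1 Statement of Problems

**Problem 1.** Do spectral data converge at zero mass in higher rank, and what are all the possible limits?

**Problem 2.** How do spectral curves move when the mass is switched on?

**Problem 3.** Which chiral Potts curves come from monopoles?

### 1.2 Contributions of the Paper

Monopoles of mass $\mu$ are labelled by holomorphic maps $f$ from $\mathbb P^1$ to a flag manifold. The Plücker coordinates $f_i$ are vector-valued polynomials whose degrees $m_i$ are the charges. The $i$-th spectral curve is the zero set of a polynomial $\Psi_i(\bar w,z)$.

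**Problem 1. The Limit (§4.1).** We prove that $\Psi_i$ differs from $\langle f_i(w),f_i(z)\rangle$ by a relative error $O(|\mu|)$. The constant depends only on the group and the charges, so the estimate also covers sequences that leave every compact part of the moduli space. This determines all zero-mass limits.

**Problem 2. Dependence on the Mass (§3.3 and §4.2).** We give an exact integral formula for $\Psi_i-\langle f_i(w),f_i(z)\rangle$ and deduce that $\Psi_i$ is positive definite. We also compute the term linear in $\mu$, for all groups and charges.

**Problem 3. The Correspondence (§5).** For every simple group we classify the zero-mass limits that consist of chiral Potts curves. For SU(n) we attach a curve in $(\mathbb P^1)^n$ to every monopole with maximal symmetry breaking, and recover gCPM rapidity curves as limits of these curves. Apart from a degenerate locus, the models that arise are those in which the diagonal entries of each matrix $K_i$ have negative product. This replaces the ellipticity condition of [MYZ25], which no limit satisfies.

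### 1.3 Contents of the Paper

Section 2 fixes notation for the gCPM. Section 3 constructs the spectral polynomials and proves the exact formula. Section 4 treats the limit and §5 the correspondence. Open questions are in §6, and the estimates at infinity are in Appendix A.

## 2 Generalized Chiral Potts Curves

Write $\mathbf z=(1,z^N)^T$. Given $K_1,\dots,K_{n-1}\in\mathrm{SL}(2,\mathbb C)$, put

$$\Sigma_{N,n}(K)=\{(z_1,\dots,z_n)\in(\mathbb P^1)^n:\ \mathbf z_i\propto K_i\mathbf z_{i+1},\ 1\le i<n\}.\tag{2.1}$$

The rapidities of the gCPM lie on an unramified $\mathbb Z_N^{n-1}$-cover of this curve [BKMS91, MYZ25]. We call two sets of matrices *equivalent* if they are related by

$$K_i\mapsto U_iK_iU_{i+1}^{-1},\qquad U_i\in\mathrm{SL}(2,\mathbb C)\text{ diagonal}.\tag{2.2}$$

The product $\kappa_i$ of the two diagonal entries of $K_i$ is invariant under (2.2).

Oriented geodesics of $\mathbb H^3$ are pairs $w\ne z$ of boundary points, with holomorphic coordinates $(\bar w,z)$. A *chiral Potts curve of degree $N\ge1$* is a curve

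$$(1,\bar w^N)\,h\,(1,z^N)^T=0,\qquad h\in\mathrm{GL}(2,\mathbb C).\tag{2.3}$$

These are the curves that [MYZ25] compares with spectral curves. We always count curves with multiplicities.

## 3 Hyperbolic Monopoles and their Spectral Data

### 3.1 Monopoles and Rational Maps

Let $G$ be compact, simple and simply connected. Denote its simple roots by $\alpha_i$, its fundamental weights by $\omega_i$, and its fundamental representations by $V_i$, with unit highest weight vectors $v_i$. Inner products are antilinear in the first argument.

We use the half-space model with coordinates $(y,\rho)\in\mathbb C\times\mathbb R_+$. Let $r$ be the distance from $o=(0,1)$. Rays from $o$ identify each sphere about $o$ with the boundary, and we orient $\mathbb H^3$ by $(\operatorname{Re}z,\operatorname{Im}z,r)$. The mean over a sphere is written $\operatorname{av}$.

The Higgs field $\Phi$ is Hermitian, and the Bogomolny equation is $F=\mathrm i\star\nabla\Phi$. For an oriented orthonormal frame and $Y=\frac12(e_1+\mathrm ie_2)$, it reads

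$$F(e_3,Y)=\nabla_Y\Phi,\qquad F(Y,\bar Y)=\tfrac12\nabla_{e_3}\Phi.\tag{3.1}$$

**Masses and Charges.** A mass is a nonzero dominant Hermitian element $\mu$ of the Cartan subalgebra. Put

$$I=\{i:\alpha_i(\mu)>0\},\qquad p_i=\omega_i(\mu).$$

For $i\in I$, the number $p_i$ is the largest eigenvalue of $\mu$ on $V_i$, and it is simple. Symmetry breaking is maximal when $I$ contains every node. When $\mu\to0$ we keep $I$ fixed, with no condition on the ratios of the $\alpha_i(\mu)$.

Let $P\subset G_{\mathbb C}$ be the stabilizer of the lines $\mathbb Cv_i$, $i\in I$, and let $\mathfrak p$ be its Lie algebra. A holomorphic map $f:\mathbb P^1\to G_{\mathbb C}/P$ has Plücker coordinates $f_i$, $i\in I$. These are $V_i$-valued polynomials of degree $m_i$ with no zero on $\mathbb P^1$. Write $|m|=\sum_{i\in I}m_i$. If $k(z)\in G$ is a local lift of $f$, set $\hat\mu(z)=k\mu k^{-1}$.

**The Radial Frame.** Extend a frame at $o$ along the rays by solving $(\nabla_r+\Phi)s=0$. The first equation in (3.1) gives $[\nabla_r+\Phi,\nabla_{\bar z}]=0$. If $H(r,z)$ is the Gram matrix of this frame, then $H=1$ at $r=0$ and

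$$\nabla_r+\Phi=\partial_r,\quad\nabla_{\bar z}=\partial_{\bar z},\quad\nabla_z=\partial_z+H^{-1}\partial_zH,\quad\Phi=-\tfrac12H^{-1}\partial_rH.$$

The second equation in (3.1) becomes

$$B(H):=\partial_r(H^{-1}\partial_rH)+\frac{(1+|z|^2)^2}{\sinh^2r}\,\partial_{\bar z}(H^{-1}\partial_zH)=0.\tag{3.2}$$

Its linearization at $H=1$ is $L=\partial_r^2+\sinh^{-2}r\,\Delta_{S^2}$. We compare metrics on $\bigoplus_jV_j$ by

$$d(H,H')=\max_{v\neq0}\left|\log\frac{H(v,v)}{H'(v,v)}\right|.$$

**Theorem 3.1** ([JN98]; see [Nor01, §3 and Proposition 4.2]). *For every mass $\mu$ and every holomorphic $f:\mathbb P^1\to G_{\mathbb C}/P$, there is a smooth solution of the Bogomolny equation on $\mathbb H^3$, framed at $o$ and unique up to gauge, whose metric $H$ stays at bounded distance from $H_f=\exp(-2r\hat\mu)$.*

Scattering along rays shows that solutions with the usual asymptotics arise in this way [Nor01, §3]. From now on, a *monopole* is one of the solutions of Theorem 3.1.

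Fix $i\in I$ and drop it from the notation when convenient. On $V_i$ put

$$\tilde\Phi=\Phi-p_i,\qquad\sigma=e^{p_ir}f_i(z)\quad\text{(in the radial frame)}.$$

The following lemma is proved in Appendix A. Its constants may depend on the monopole.

**Lemma 3.2.**

(a) *$|\nabla\Phi|=O(e^{-r})$, the distance from $\Phi$ to the orbit of $\mu$ is $O(e^{-r})$, and $\tilde\Phi\le0$.*

(b) *$|\sigma|/|f_i|$ is bounded above and away from zero. For $z$ in a bounded set and $r\geq1$, $|\nabla\sigma|+|\tilde\Phi\sigma|=O(e^{-r})$.*

### 3.2 The Spectral Polynomials

We use Levinson's theorem [CL55, Ch. 3, §8]. If $M(t)-M_\infty$ is integrable and $M_\infty$ is Hermitian, then $\dot s=-Ms$ has a basis of solutions $e^{-\lambda t}(e_\lambda+o(1))$, indexed by an eigenbasis of $M_\infty$.

By Lemma 3.2, the solutions of $(\nabla_t+\Phi)s=0$ of size $O(e^{-p_it})$ along the ray from $x$ to $z$ therefore form a line. Let $\ell_i(x,z)$ be its value at $x$. The *spectral curve* $S_i$ consists of the geodesics $(w,z)$ along which $\ell_i(x,w)\perp\ell_i(x,z)$. For SU(n) and $V_i=\Lambda^i\mathbb C^n$, this is the usual condition that the two scattering flags fail to be transverse at step $i$ [MS96].

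A *form of degree $m$* is a polynomial $R(\bar w,z)$, of degree at most $m$ in each variable, with Hermitian coefficient matrix. Positivity refers to this matrix. We use the norm

$$\|R\|=\sup_z\frac{|R(\bar z,z)|}{(1+|z|^2)^m}.$$

**Proposition 3.3.** *$S_i$ is the zero set of a form $\Psi_i$ of degree $m_i$ satisfying*

$$\Psi_i(\bar z,z)=\lim_{r\to\infty}|\sigma(r,z)|^2.\tag{3.3}$$

For SU(2), this identification is due to Murray, Norbury and Singer [MNS03].

*Proof.* The norm of a solution of $(\nabla_t+\tilde\Phi)s=0$ is nondecreasing, since $\tilde\Phi\le0$. In particular the limit in (3.3) exists. By Lemma 3.2(b), the convergence is locally uniform in $z$.

**Step 1: Normalized solutions.** Let $\gamma$ be the ray from $x$ to $z$. Let $U_t$ be the transport from $\gamma(t)$ back to $x$ by $\nabla_t+\tilde\Phi$. It is a contraction. Put $Q^t(x,z)=U_t\sigma(\gamma(t))$. Then

$$\partial_tQ^t=U_t(\nabla_{\dot\gamma}+\tilde\Phi)\sigma=O(e^{-t}),$$

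so $Q^t$ converges locally uniformly to a limit $Q(x,z)$.

Along $\gamma$, the section $Q(\cdot,z)$ solves $(\nabla_t+\tilde\Phi)Q=0$ and is asymptotic to $\sigma$. Hence it spans $\ell_i(x,z)$, and

$$Q(o,z)=f_i(z),\qquad|Q(x,z)|^2\le\lim_{r\to\infty}|\sigma(r,z)|^2\le C(1+|z|^2)^{m_i}.$$

If $r$ increases along $\gamma$, integrating the bound on $\partial_tQ^t$ also gives $Q(x,z)=\sigma(x)+O(e^{-r(x)})$.

The first equation in (3.1), in polar coordinates about $x$, gives

$$\partial_{\bar z}Q^t=U_t\nabla_J\sigma,\qquad J=\partial_{\bar z}\gamma(t).$$

Here $J$ is a $(0,1)$-vector orthogonal to $\dot\gamma$, of size $O(e^t)$. The angle between $\dot\gamma$ and $\partial_r$ is $O(e^{-t})$. So $J$ differs by $O(1)$ from a $(0,1)$-vector tangent to the sphere about $o$, and such a vector annihilates $\sigma$. Thus $\partial_{\bar z}Q^t=O(e^{-t})$. It follows that $Q(x,\cdot)$ is holomorphic, and so is a polynomial of degree at most $m_i$.

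**Step 2: The equation for $Q$.** For $x=(y,\rho)$ put

$$\chi_x(\bar w,z)=\frac{(\bar w-\bar y)(z-y)+\rho^2}{\rho}.$$

This vanishes exactly when $x$ lies on the geodesic $(w,z)$. As a function of $x$, it satisfies

$$\Delta\chi=3\chi,\qquad\operatorname{grad}\chi\cdot\operatorname{grad}\chi=\chi^2,\tag{3.4}$$

where the dot is complex bilinear.

The unit vector field pointing to $z$ is $-\operatorname{grad}\log\chi(\bar z,z)$. The equation along rays is therefore the case $w=z$ of

$$\nabla_{\operatorname{grad}\chi(\bar w,z)}Q(x,z)=\chi_x(\bar w,z)\,\tilde\Phi Q(x,z).\tag{3.5}$$

Both sides are polynomial in $\bar w$ and $z$, so (3.5) holds for all $w$, at first in the sense of distributions. It is a first-order system for the coefficients of $Q$. Its symbol at a nonzero real covector is multiplication by a nonzero polynomial, which is injective. Hence $Q$ is smooth.

Put

$$\mathcal K_x=\langle Q(x,w),Q(x,z)\rangle,\qquad T_x=\langle Q(x,w),\tilde\Phi Q(x,z)\rangle.$$

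Equation (3.5) and its conjugate give

$$d\mathcal K(\operatorname{grad}\chi)=2\chi T.\tag{3.6}$$

**Step 3: The polynomial.** The function $\mathcal K_x$ is constant along the geodesic $(w,z)$, by the equations along the two opposite rays. Call its value $\Psi_i(\bar w,z)$. It vanishes exactly on $S_i$.

On this geodesic, the complex kernel of $d\chi$ is spanned by the tangent vector and the null vector $\operatorname{grad}\chi$. By (3.6), $d\mathcal K$ kills both.

Choose a point $x(w,z)$ on the geodesic, smoothly in $(w,z)$. Differentiating $\chi_{x(w,z)}(\bar w,z)=0$ shows that $\partial_{\bar z}x$ and $\partial_wx$ lie in $\ker d\chi$. Hence $\partial_{\bar z}\Psi_i=\partial_w\Psi_i=0$.

The bound on $Q$ removes the singularity at $w=z$. It also shows that $\Psi_i$ is a polynomial of degree at most $m_i$ in each variable separately, and hence jointly. It is Hermitian by construction.

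Finally let $w\to z$, and take for $x$ the point of the geodesic closest to $o$. Then $r(x)\to\infty$, and both $Q(x,w)$ and $Q(x,z)$ equal $\sigma(x)+o(1)$. This proves (3.3). ∎

### 3.3 An Exact Formula

**Theorem 3.4.** *Let $m_i\ge1$. There is a positive semidefinite form $D_x$ of degree $m_i-1$ such that*

$$\langle\nabla Q(x,w),\nabla Q(x,z)\rangle+\langle\tilde\Phi Q(x,w),\tilde\Phi Q(x,z)\rangle=\chi_xD_x.\tag{3.7}$$

*For every $x\in\mathbb H^3$,*

$$\Psi_i=\mathcal K_x+\chi_xW_x,\qquad W_x=\frac1{2\pi}\int_{\mathbb H^3}\frac{D_{x'}}{\sinh\operatorname{dist}(x,x')}\,dx'.\tag{3.8}$$

*The forms $W_x$ and $\Psi_i$ are positive definite.*

*Proof.* **Step 1: Factorization.** After an isometry we may work at $o$. In a suitable orthonormal frame, $e_a\chi=(1,\bar w)\tau_a(1,z)^T$, where $\tau_a$ are the Pauli matrices. Equation (3.5) then says that the $V_i$-valued $2\times2$ matrix

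$$M(z)=\sum_a\tau_a\nabla_aQ-\tilde\Phi Q$$

annihilates $(1,z)^T$. Thus $M(z)=\psi(z)\,(-z,1)$ for a column $\psi$ of degree at most $m_i-1$. Computing $\operatorname{tr}M(w)^\dagger M(z)$ in two ways gives (3.7), with $D=\frac12\langle\psi(w),\psi(z)\rangle$.

**Step 2: A scalar equation.** Move $z$ to $\infty$ by an isometry. Then (3.5) and (3.1) give

$$\rho\nabla_\rho Q=-\tilde\Phi Q,\qquad\nabla_yQ=0,\qquad2\rho[\nabla_y,\nabla_{\bar y}]=\nabla_\rho\Phi.$$

The covariant Laplacian is $(\rho\nabla_\rho)^2-2\rho\nabla_\rho+2\rho^2(\nabla_y\nabla_{\bar y}+\nabla_{\bar y}\nabla_y)$. Applying it to $Q$, the two terms containing $\nabla_\rho\Phi$ cancel, and

$$\Delta Q=(\tilde\Phi^2+2\tilde\Phi)Q.$$

Consequently $\Delta\mathcal K=2\chi D+4T$.

The polynomial $\Psi_i-\mathcal K_x$ vanishes on the irreducible curve $\chi_x=0$. Define a form $W_x$ by $\Psi_i-\mathcal K_x=\chi_xW_x$. Equations (3.4) and (3.6) give

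$$dW(\operatorname{grad}\chi)=-2T-\chi W.$$

Therefore $\Delta(\chi W)=\chi(\Delta+1)W-4T$. Comparing with $\Delta(\chi W)=-\Delta\mathcal K$ yields

$$(\Delta+1)W=-2D.$$

**Step 3: Integration.** Multiplication by a nonzero polynomial is injective. By compactness, $\|\chi W\|\ge c\|\chi\|\|W\|$ for some $c>0$. Since $\mathcal K_x$ is bounded and $\|\chi_x\|=e^{r(x)}$, we obtain $W=O(e^{-r})$.

Evaluate $W$ and $D$ on a fixed coefficient vector. Let $\bar W(s)$ and $\bar D(s)$ be their means over the sphere of radius $s$ about $x$. Then $u(s)=\sinh s\,\bar W(s)$ is bounded, and

$$u''=-2\sinh s\,\bar D\le0.$$

Hence $u'(\infty)=0$. So $W_x=u'(0)=2\int_0^\infty\sinh s\,\bar D(s)\,ds$, which is (3.8).

**Step 4: Definiteness.** Suppose a linear functional $\lambda$ on polynomials of degree at most $m_i-1$ is a null vector of some $W_x$. By (3.8), it is a null vector of every $D_x$, and hence of every $W_x$.

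The convergence of (3.8), together with (3.7), gives

$$\int_1^\infty\operatorname{av}|\tilde\Phi Q|^2\,dr<\infty,$$

where the norm is taken over all coefficients of $Q$. For almost every $y\in\mathbb C$, there are therefore points $x_k\to y$ on the radial ray at which $\tilde\Phi Q\to0$.

By Lemma 3.2(a), only one eigenvalue of $\tilde\Phi$ tends to zero. Along a subsequence, $\mathcal K_{x_k}$ thus tends to a form $\mathcal K_\infty$ of rank at most one. Passing to the limit in (3.8),

$$\Psi_i-\mathcal K_\infty=(\bar w-\bar y)(z-y)W_\infty,$$

and $\lambda$ is a null vector of $W_\infty$.

By (3.8), $\Psi_i$ is semidefinite, so we can write $\Psi_i=\langle q(w),q(z)\rangle$. The rank-one form $\mathcal K_\infty$ agrees with $\Psi_i$ at $z=y$. This forces

$$\Psi_i-\mathcal K_\infty=\frac{\langle q(y)\wedge q(w),\,q(y)\wedge q(z)\rangle}{|q(y)|^2}.$$

Hence $\lambda$ annihilates $z\mapsto q(y)\wedge q(z)/(z-y)$ for almost every $y$, and so for every $y$.

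By (3.3), $q$ has no zero on $\mathbb P^1$. Two generic linear combinations of its components are therefore coprime of degree $m_i$. Their Bézoutian is nondegenerate, so $\lambda=0$.

Thus $W_x$ is positive definite. So is $(1+\bar wz)W_o$, and hence so is $\Psi_i$. ∎

## 4 The Zero-Mass Limit

Define the *massless forms* of $f$ by

$$\Psi_i^f(\bar w,z)=\langle f_i(w),f_i(z)\rangle=\mathcal K_o.$$

### 4.1 A Uniform Estimate

Comparison with $H_f$ is the method of [Nor01]. We obtain uniformity by averaging over spheres, because the averaged error of $H_f$ is controlled by the degree of $f$.

**Lemma 4.1.** *Let $H$ be the metric of a monopole. Let $H'$ be a smooth metric on $[0,\infty)\times S^2$, equal to $1$ at $r=0$ and at bounded distance from $H$. Put $\varepsilon(r)=\operatorname{av}\|B(H')\|_{H'}$. Then, for every $r$,*

$$\operatorname{av}d(H,H')\le\int_0^\infty s\,\varepsilon(s)\,ds.$$

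*Proof.* We may assume the integral is finite. By Lemma A.1, $(\operatorname{av}d)''\ge-\varepsilon$. So the function

$$\operatorname{av}d(r)-\int_0^\infty\min(r,s)\,\varepsilon(s)\,ds$$

is convex. It is bounded and vanishes at $r=0$, so it is nonpositive. ∎

We compute $B(H')$ in an $H'$-unitary frame $\phi$. With $a_r=\phi^{-1}\partial_r\phi$ and $a=\phi^{-1}\partial_{\bar z}\phi$,

$$-\phi^{-1}B(H')\phi=\partial_r(a_r+a_r^\dagger)+[a_r,a_r^\dagger]+\frac{(1+|z|^2)^2}{\sinh^2r}\,\Theta(a),\tag{4.1}$$

where $\Theta(a)=\partial_za+\partial_{\bar z}a^\dagger+[a,a^\dagger]$.

**Theorem 4.2.** *There is a constant $C_G$, depending only on $G$, such that every monopole satisfies, for every $i\in I$,*

$$0\le\operatorname{av}\log\frac{\Psi_i(\bar z,z)}{\Psi_i^f(\bar z,z)}\le C_G|m||\mu|,\tag{4.2}$$

$$\|\Psi_i-\Psi_i^f\|\le\left(e^{C_G(m_i+1)^2|m||\mu|}-1\right)\|\Psi_i^f\|.\tag{4.3}$$

*Proof.* For $H_f$ use the unitary frame $\phi=k(z)e^{r\mu}$. Then $a_r=\mu$, so only $\Theta$ contributes to (4.1).

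Holomorphy of $f$ means that $k^{-1}\partial_{\bar z}k\in\mathfrak p$. Decompose this element as $\sum_{\lambda\ge0}a_\lambda$, where $[\mu,a_\lambda]=\lambda a_\lambda$. Then

$$a(r)=\sum_{\lambda\ge0}e^{-r\lambda}a_\lambda.$$

At $r=0$ the connection is flat, so $\Theta(a(0))=0$. Subtracting $e^{-r|\operatorname{ad}\mu|}\Theta(a(0))$ from $\Theta(a(r))$ removes all derivatives and all terms containing $a_0$. What remains is

$$\Theta(a(r))=\sum_{\lambda,\lambda'>0}\left(e^{-r(\lambda+\lambda')}-e^{-r|\lambda-\lambda'|}\right)[a_\lambda,a_{\lambda'}^\dagger].$$

Its norm is at most $Cr|\mu|\sum_{\lambda>0}|a_\lambda|^2$.

Every root $\alpha$ with $\alpha(\mu)>0$ has $\omega_j(\alpha^\vee)\ge1$ for some $j\in I$. Hence

$$\sum_{\lambda>0}|a_\lambda|^2\le C\sum_{j\in I}\Big|\sum_{\lambda>0}a_\lambda^\dagger v_j\Big|^2=C\sum_{j\in I}\partial_z\partial_{\bar z}\log|f_j|^2.$$

The mean of $(1+|z|^2)^2\partial_z\partial_{\bar z}\log|f_j|^2$ is $m_j$. Therefore

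$$\operatorname{av}\|B(H_f)\|\le C|m||\mu|\,\frac r{\sinh^2r},$$

with $C$ depending only on $G$. Lemma 4.1 gives $\operatorname{av}d(H,H_f)\le C_G|m||\mu|$.

Now $|\sigma|^2=e^{2p_ir}H(f_i,f_i)$ and $|f_i|^2=e^{2p_ir}H_f(f_i,f_i)$. Thus

$$0\le\log\frac{|\sigma|^2}{|f_i|^2}\le d(H,H_f).$$

Letting $r\to\infty$ and using (3.3) proves (4.2).

For (4.3), normalize $\|\Psi_i^f\|=1$ and put

$$u=\frac{(\Psi_i-\Psi_i^f)(\bar z,z)}{(1+|z|^2)^{m_i}}\ge0,\qquad u_*=\max u.$$

The function $u$ is a sum of spherical harmonics of degree at most $m_i$. The reproducing kernel of this space is bounded by $(m_i+1)^2$, so $u_*\le(m_i+1)^2\operatorname{av}u$. If $u_*>0$, concavity of the logarithm gives

$$\log\frac{\Psi_i}{\Psi_i^f}\ge\log(1+u)\ge\frac u{u_*}\log(1+u_*).$$

Averaging and applying (4.2) proves (4.3). ∎

Call a tuple of curves a *zero-mass limit* if its defining polynomials are, up to scale, limits of those of monopoles with fixed charges and masses tending to zero.

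**Corollary 4.3.** *Fix $I$ and the charges, and normalize all forms to norm one. As $\mu\to0$, the set of tuples $(\Psi_i)$ is within Hausdorff distance $O(|\mu|)$ of the set of tuples $(\Psi_i^f)$. The zero-mass limits are exactly the points of the closure of the latter set.*

*Proof.* By Theorem 3.1, the same maps $f$ occur at every mass. Apply (4.3). ∎

In particular, every zero-mass limit has the form $\langle f_i(w),f_i(z)\rangle$, where the $f_i$ are nonzero limits of Plücker polynomials. They may acquire zeros, which is how bubbling appears.

The spectral data contain more than the curves, so we also prove convergence of the scattering flags.

**Proposition 4.4.** *Suppose $\mu\to0$ while the rational maps converge to a map $f$ of the same degrees. In the unitary gauge obtained by parallel transport from $o$, the lines $\ell_i(x,z)$ converge to $\mathbb Cf_i(z)$, uniformly for $x$ in compact sets.*

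*Proof.* We have $\Delta|\Phi|^2=2|\nabla\Phi|^2$. The maximum principle gives $|\Phi|\le|\mu|$, and a cutoff argument gives $\int|F|^2=O(|\mu|^2)$ on each ball. By Uhlenbeck's small-energy estimate [Uhl82] and elliptic regularity, the connection and Higgs field tend to zero smoothly on compact sets.

The polynomials $Q$ are uniformly bounded by (4.3) and solve the elliptic system (3.5). So every subsequence has a further subsequence that converges to a bounded solution of the flat equation.

With $z$ moved to $\infty$, that equation is $\partial_\rho Q=\partial_yQ=0$. By Liouville's theorem the limit is independent of $x$. Its value at $o$ is $f_i(z)$. ∎

**Remark 4.5 (The Splitting of $S_i\cap S_{i+1}$).** For SU(n), let $E_i(x,z)$ be the $i$-plane with Plücker line $\ell_i(x,z)$. The spectral data of [MS96] include a decomposition of $S_i\cap S_{i+1}$ into two halves. One half is defined by

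$$E_i(x,z)\cap E_{i+1}(x,w)^\perp\ne0,$$

and the other is its image under reversal of geodesics. These are closed conditions on the flags. By Proposition 4.4, each half accumulates only on the corresponding massless half. If the massless curves meet transversally and the two massless halves are disjoint, each half converges.

### 4.2 The First-Order Term

**Theorem 4.6.** *For fixed $f$, as $\mu\to0$,*

$$\Psi_i=\Psi_i^f+\frac{1+\bar wz}\pi\int_{\mathbb C}\frac{\langle f_i(w),(p_i-\hat\mu(y))f_i(z)\rangle}{(\bar w-\bar y)(z-y)}\,\frac{d^2y}{1+|y|^2}+O(|\mu|^2).\tag{4.4}$$

The integrand is polynomial in $\bar w$ and $z$, because $p_i-\hat\mu(y)$ is Hermitian and annihilates $f_i(y)$.

*Proof.* Write $\mu=t\nu$ with $|\nu|=1$ and $t\le1$. All estimates below are uniform in $\nu$.

**Step 1: The linear solution.** Let $\varphi$ be the bounded harmonic extension of $\hat\nu$ to $\mathbb H^3$, and put

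$$\eta=-2\int_0^r\varphi\,dr',\qquad v=\eta+2r\hat\nu.$$

We have $\partial_r(\sinh^2r\,L\eta)=-2\sinh^2r\,\Delta\varphi=0$, and $\sinh^2r\,L\eta$ vanishes at $r=0$. Hence $L\eta=0$.

Harmonic extension commutes with rotations, so every angular derivative of $\eta$ is $O(r)$. Now

$$\partial_r^2v=-\frac{\Delta_{S^2}\eta}{\sinh^2r},\qquad\partial_rv=2(\hat\nu-\varphi)\to0.$$

It follows that $\partial_rv$ and $\partial_r^2v$ are $O((1+r)e^{-2r})$, and that $v$ is bounded. The same bounds hold for their angular derivatives.

**Step 2: A better approximate solution.** Let $v^+$ be half the zero component of $v$ under $\operatorname{ad}\hat\nu$, plus all its positive components. Then $v^+\in k\mathfrak pk^{-1}$ and $v^++(v^+)^\dagger=v$. Define

$$H_t=e^{t(v^+)^\dagger}\,e^{-2rt\hat\nu}\,e^{tv^+}.$$

This metric equals $1$ at $r=0$. It has the unitary frame $k\,b\,e^{rt\nu}$, where $b=\exp(-tk^{-1}v^+k)$ is a bounded $P$-valued function. Since $\operatorname{Ad}e^{-rt\nu}$ is a contraction on $\mathfrak p$, the metric $H_t$ is at bounded distance from $H_f$. In this frame,

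$$a_r=t\nu+\operatorname{Ad}(e^{-rt\nu})(b^{-1}\partial_rb),\qquad a=\operatorname{Ad}(e^{-rt\nu})\big((kb)^{-1}\partial_{\bar z}(kb)\big).$$

Because $H_t=1+t\eta+O(t^2)$ and $L\eta=0$, expression (4.1) and its first $t$-derivative vanish at $t=0$. We bound its second $t$-derivative.

On $\mathfrak p$, the $j$-th $t$-derivative of $\operatorname{Ad}e^{-rt\nu}$ is $O(r^j)$. Each radial term in (4.1) contains a factor $\partial_rv$ or $\partial_r^2v$, so these terms contribute $O((1+r)^3e^{-2r})$. The term $\Theta(a)$ vanishes at $r=0$ for every $t$, so its second $t$-derivative is $O(r(1+r))$. Taylor's theorem gives

$$\|B(H_t)\|\le Ct^2\,\frac{r(1+r)^2}{\sinh^2r}.$$

By Lemma 4.1, $\operatorname{av}d(H,H_t)=O(t^2)$, uniformly in $r$.

**Step 3: The boundary value.** The matrix $v^+$ preserves the line $\mathbb Cf_i$. Therefore

$$e^{2p_ir}H_t(f_i,f_i)=|f_i|^2\exp\big(t\langle f_i,vf_i\rangle/|f_i|^2\big).$$

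Let $r\to\infty$. By (3.3) and (4.3),

$$\Psi_i(\bar z,z)=|f_i|^2+t\langle f_i,v(\infty,z)f_i\rangle+O(t^2)$$

in $L^1(S^2)$, after division by $(1+|z|^2)^{m_i}$.

If $\vartheta$ is the angle between $z$ and $y$, the Poisson kernel is $(\cosh r-\sinh r\cos\vartheta)^{-2}$. Its integral over $r>0$ is

$$\frac1{1-\cos\vartheta}=\frac{(1+|z|^2)(1+|y|^2)}{2|z-y|^2}.$$

Insert the Poisson formula into $v(\infty,z)=2\int_0^\infty(\hat\nu-\varphi)\,dr$ and take the expectation in $f_i(z)$. The integrand is nonnegative, so the two integrations can be exchanged.

This gives (4.4) on the diagonal $w=z$, with an error $O(t^2)$ in $L^1$. The error is a form of degree $m_i$, and all norms on such forms are equivalent. ∎

For $m_i\ge1$ the integral in (4.4) is nonzero. The linear rate in Theorem 4.2 is therefore optimal.

## 5 The Hyperbolic Monopole/gCPM Correspondence

In this section symmetry breaking is maximal.

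### 5.1 Arbitrary Simple Groups

**Theorem 5.1.** *For each node $i$ of the Dynkin diagram of $G$, let $C_i$ be a chiral Potts curve (2.3) of degree $N_i$ with matrix $h_i$.*

(a) *The tuple $(C_i)$ is a zero-mass limit if and only if all $N_i$ are equal and each $h_i$ is proportional to a positive definite Hermitian matrix.*

(b) *If $N_i\ge2$, then $C_i$ is not a spectral curve of any monopole of nonzero mass.*

*Proof.* The coefficient matrix of (2.3) has rank two. By Theorem 3.4, that of a spectral curve of degree $N_i$ has rank $N_i+1$. This proves (b). We prove (a) in three steps.

**Step 1: Positivity is necessary.** By Corollary 4.3, the polynomial of $C_i$ is a multiple of $\langle f_i(w),f_i(z)\rangle$. Its coefficient matrix is then a multiple of the Gram matrix of the coefficients of $f_i$. Thus

$$f_i=a_i+b_iz^{N_i},$$

and $h_i$ is proportional to the Gram matrix of $a_i,b_i$. As $h_i$ is invertible, these vectors are independent and their Gram matrix is positive definite. In particular the $f_i$ have no zeros, so they define a map to the flag manifold.

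**Step 2: The degrees are equal.** Suppose that adjacent nodes $i,j$ have $N_i\ne N_j$. Acting by $G$ and rescaling, assume $a_i=v_i$ and $a_j=v_j$.

The vector $f_i(z)\otimes f_j(z)$ lies in the irreducible component of $V_i\otimes V_j$ of highest weight $\omega_i+\omega_j$. The exponents $0,N_i,N_j,N_i+N_j$ are distinct. So this component contains $u\otimes u'$ for all $u\in\operatorname{span}(a_i,b_i)$ and $u'\in\operatorname{span}(a_j,b_j)$.

Let $X_c$ be an orthonormal Hermitian basis of the Lie algebra. For a unit vector $u$, put

$$\mathsf m(u)=\sum_c\langle u,X_cu\rangle X_c.$$

The operator $\sum_cX_c\otimes X_c$ acts on the component above by the scalar $(\omega_i,\omega_j)$. Hence all unit vectors $u,u'$ in the two spans satisfy

$$(\mathsf m(u),\mathsf m(u'))=(\omega_i,\omega_j).\tag{5.1}$$

Choose $u\perp v_i$ and $u'\perp v_j$. Deleting the edge $ij$ splits the Dynkin diagram into components $\Gamma_i\ni i$ and $\Gamma_j\ni j$.

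Apply (5.1) to the pair $(u,v_j)$. It shows that every weight $\omega_i-\sum_kn_k\alpha_k$ occurring in $u$ has $n_j=0$. The support of $(n_k)$ is connected and contains $i$, so it lies in $\Gamma_i$. Similarly, each weight $\omega_j-\sum_kn'_k\alpha_k$ of $u'$ has $n'_j\ge1$ and support in $\Gamma_j$.

The root components of $\mathsf m(u)$ and $\mathsf m(u')$ are therefore orthogonal. The inner product of their Cartan components is a weighted average of numbers

$$(\omega_i,\omega_j)+n_in'_j(\alpha_i,\alpha_j)<(\omega_i,\omega_j).$$

This contradicts (5.1). Since the diagram is connected, all $N_i$ are equal.

**Step 3: Sufficiency.** Regard the $h_i$ as positive definite Hermitian forms on $\mathbb C^2$. The set of zero-mass limits is closed, so we may assume that forms at adjacent nodes are not proportional.

Root the Dynkin tree at a long simple root, and let $\pi(i)$ denote the parent of $i$. Root lengths do not increase away from the root of the tree, so $\alpha_i(\alpha_{\pi(i)}^\vee)=-1$.

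Starting from the root, rescale each $h_i$ so that its smallest eigenvalue relative to $h_{\pi(i)}$ is one. Then

$$h_i=h_{\pi(i)}+|\xi_i|^2$$

for a nonzero linear form $\xi_i$. Give the root a formal parent $*$, with $h_*=|\xi_*|^2$ chosen so that this equation holds there as well.

Let $E_{-i}$ be the Chevalley lowering operators. With parents placed to the left of their children, define

$$g=\prod_i\exp\Big(\frac{\xi_{\pi(i)}}{\xi_i}E_{-i}\Big).$$

If $g'$ is the product of the factors to the left of the $i$-th one, then

$$gv_i=v_i+\frac{\xi_{\pi(i)}}{\xi_i}\,g'E_{-i}v_i,$$

and the two terms are orthogonal.

Consider the subalgebra generated by the nodes preceding $i$. The unit vector $E_{-i}v_i$ is a highest weight vector for it, with the same weight as $v_{\pi(i)}$. Hence $|g'E_{-i}v_i|=|gv_{\pi(i)}|$, where the right side is read as $1$ when $\pi(i)=*$. Induction now gives

$$|gv_i|^2=1+\frac{h_{\pi(i)}}{|\xi_i|^2}=\frac{h_i}{|\xi_i|^2}.$$

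So $\xi_i\,gv_i$ is a rational function on $\mathbb C^2$, homogeneous of degree one, with squared norm $h_i$. It is locally bounded, and hence linear and injective. Evaluating these linear maps at $(1,z^N)$ gives a holomorphic map $f$ to the flag manifold whose massless curves are the $C_i$. Corollary 4.3 completes the proof. ∎

**Remark 5.2 (The Massive Deformation).** For $f_i=a_i+b_iz^N$, we have

$$(p_i-\hat\mu(y))f_i(z)=(z^N-y^N)(p_i-\hat\mu(y))b_i.$$

Since $\hat\mu$ is $\mathbb Z_N$-invariant, (4.4) becomes

$$\Psi_i=\Psi_i^f+(1+\bar wz)\sum_{k=0}^{N-1}c_{ik}(\bar wz)^k+O(|\mu|^2),$$

$$c_{ik}=\frac1\pi\int_{\mathbb C}\langle b_i,(p_i-\hat\mu(y))b_i\rangle\,\frac{|y|^{2(N-1-k)}}{1+|y|^2}\,d^2y>0.$$

For SU(2) with mass $p=p_1$ and $f=(1,z^2)$, both coefficients equal $\pi p/2$. The curve is then

$$1+(\pi p+O(p^2))\,\bar wz+\bar w^2z^2=0.$$

This agrees with the exact middle coefficient $2\cos\frac{\pi}{2p+2}$, obtained from the axially symmetric case of [NR07, Proposition 3.2].

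### 5.2 The Correspondence for SU(n)

**The Curves Determine the Rational Map.** Let $f$ be a map whose massless curves are as in Theorem 5.1(a), and write $E_i(z)$ for its flag. Since $f_i=a_i+b_iz^N$, the planes $E_i(z)$ form a line in the Grassmannian. Their intersection $A_{i-1}$ has dimension $i-1$, and these intersections are nested.

For generic $z$ we have $E_i(z)\not\subset A_i$, so $E_{i+1}(z)=A_i+E_i(z)$. By induction, $E_i(z)=A_{i-1}+E_1(z)$.

Choose an orthonormal basis with $A_i=\operatorname{span}(e_1,\dots,e_i)$ for $i\le n-2$. Then, up to scale,

$$f_1=(\xi_1,\dots,\xi_n),\qquad f_i=e_1\wedge\dots\wedge e_{i-1}\wedge f_1,\qquad h_i=\sum_{k\ge i}|\xi_k|^2,$$

where the $\xi_k$ are linear forms in $(1,z^N)$.

The differences $h_i-h_{i+1}$ are semidefinite of rank at most one. This fixes the relative scales of the $h_i$. It then fixes $\xi_1,\dots,\xi_{n-2}$ up to phases and $(\xi_{n-1},\xi_n)$ up to U(2).

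So the curves determine $f$ up to SU(n). They also determine the splitting of Remark 4.5, whose first half is $S_{i+1}\cap\{\xi_i(1,z^N)=0\}$.

**The Rapidity Curve.** For an SU(n)-monopole of any mass, or for a zero-mass limit, define

$$\Sigma=\{(u_1,\dots,u_n)\in(S^2)^n:\ (u_i,u_{i+1})\in S_i\ \text{ for }1\le i<n\}.$$

Its points are chains of geodesics whose $i$-th link is an $i$-th spectral line. Put $z_i=u_i$ for odd $i$ and $z_i=\bar u_i$ for even $i$. The equations of $\Sigma$ are then holomorphic:

$$\Psi_i(z_{i+1},z_i)=0\quad(i\text{ odd}),\qquad\Psi_i(z_i,z_{i+1})=0\quad(i\text{ even}).$$

By Theorem 4.2, these equations converge as $\mu\to0$ with $f$ fixed.

For a limit of chiral Potts type, normalize each $h_i$ to be positive with determinant one. The limiting equations are exactly those of $\Sigma_{N,n}(K)$, with

$$K_i=\epsilon\bar h_i\quad(i\text{ odd}),\qquad K_i=\epsilon h_i\quad(i\text{ even}),\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{5.2}$$

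Thus $\kappa_i=-|(h_i)_{12}|^2$.

**Theorem 5.3.** *For $n\ge2$ and $N\ge2$, formula (5.2) gives a bijection between:*

- *zero-mass limits of SU(n)-monopoles consisting of chiral Potts curves of degree $N$, with no $h_i$ diagonal, modulo the isometries $z\mapsto cz$, $c\in\mathbb C^\times$;*
- *equivalence classes of gCPM matrices $K_1,\dots,K_{n-1}$ with every $\kappa_i$ real and negative.*

*The curve (2.1) of each such model is the zero-mass limit of the curves $\Sigma$ of smooth monopoles with charges $(N,\dots,N)$.*

*Proof.* Write $K_i=\epsilon k_i$. Since $U\epsilon=\epsilon U^{-1}$ for diagonal $U$ of determinant one, (2.2) becomes, after renaming, $k_i\mapsto U_ik_iU_{i+1}$.

Let $k_i=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $\kappa_i<0$ means $bc>0$, and so $ad=1+bc>0$. With $U_i=\operatorname{diag}(u,u^{-1})$ and $U_{i+1}=\operatorname{diag}(v,v^{-1})$,

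$$U_ik_iU_{i+1}=\begin{pmatrix}uva&ub/v\\vc/u&d/(uv)\end{pmatrix}.$$

This matrix is positive Hermitian exactly when

$$uva>0,\qquad|u/v|^2=|c/b|.$$

For each $u$ these conditions have exactly one solution $v$. Choosing $U_1$ arbitrarily and solving successively puts all $K_i$ in the form (5.2). By Theorem 5.1, the resulting $h_i$ define a zero-mass limit. This proves surjectivity.

If $k_i$ is already positive Hermitian, the solution is $v=\bar u$. The equivalences preserving the form (5.2) therefore act by

$$h_i\mapsto U_1^\dagger h_iU_1\qquad\text{for all }i.$$

These are precisely the transformations induced by $z\mapsto cz$. So the map is well defined and injective. The last assertion follows from Theorems 3.1 and 4.2. ∎

**Remark 5.4 (Comparison with [MYZ25]).** Proposition 4.1 of [MYZ25] takes $K_i\in\mathrm{SL}(2,\mathbb R)$ with $K_iK_{i+1}^{-1}$ elliptic. That condition is derived from an involution which conjugates the two twistor coordinates separately. Reversal of geodesics also exchanges them, and this is why Hermitian matrices appear here.

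If all $S_i$ are written in the same pair of coordinates, as in [MYZ25], their matrices are $\epsilon h_i$. Then

$$\operatorname{tr}\big((\epsilon h_i)(\epsilon h_{i+1})^{-1}\big)=\operatorname{tr}(h_ih_{i+1}^{-1})\ge2,$$

so ellipticity never holds for a zero-mass limit.

For $B_n$, $D_n$, $G_2$ and $F_4$, [MYZ25] obtains unequal charges by embedding the group in a special unitary group. If one asks that the spectral curves of $G$ itself be chiral Potts curves, Theorem 5.1 shows that the charges are $(N,\dots,N)$ for every $G$.

## 6 Discussion and Future Directions

We have constructed the zero-mass limit of the spectral data and identified the chiral Potts curves within it. Our results concern curves. They give no new solution of the Yang–Baxter equation, and they do not address the Chern–Simons constructions of [MYZ25].

**Higher Orders in the Mass.** We do not know whether $\Psi_i$ is analytic in $\mu$ at zero. The proof of Theorem 4.6 suggests an expansion whose coefficients are iterated integrals of the rational map.

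**Boltzmann Weights at Nonzero Mass.** The curve $\Sigma$ of §5.2 is a canonical deformation of the gCPM curve, and Remark 5.2 gives its first-order equations. Whether it carries integrable Boltzmann weights is a higher-rank version of the question raised in [Ati91]. By Theorem 5.1(b), such weights would live on curves whose links are no longer of chiral Potts type.

## Appendix A Estimates at Infinity

Put $\xi=e^{-r+\mathrm i\theta}$ and regard metrics as independent of $\theta$. On $\{|\xi|<1\}\times\mathbb P^1$, consider the Kähler metric

$$\frac{4|d\xi|^2}{(1-|\xi|^2)^2}+\frac{4|dz|^2}{(1+|z|^2)^2}.$$

It is smooth across $\xi=0$, which corresponds to $r=\infty$. Its Laplacian is $\sinh^2r\,L$ on invariant functions, and (3.2) is its Hermitian–Yang–Mills equation.

The next lemma is a version of Donaldson's inequality for Hermitian metrics [Don85].

**Lemma A.1.** *In the sense of distributions,*

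$$L\,d(H,H')\ge-\|B(H)\|_H-\|B(H')\|_{H'}.$$

*Proof.* Extend $L$ to non-invariant functions by adding $\partial_\theta^2$. A nonvanishing local holomorphic section $s$ satisfies

$$L\log|s|_H^2\ge\frac{\langle s,B(H)s\rangle_H}{|s|_H^2},$$

with equality where $\nabla^Hs=0$.

At a given point, choose $s$ to maximize $|s|_{H'}/|s|_H$, and extend it holomorphically with $\nabla^Hs=0$ at that point. Then $\log(|s|_{H'}^2/|s|_H^2)$ is a smooth lower barrier for $\log\lambda_{\max}(H^{-1}H')$, and it satisfies the required inequality there. Exchange $H$ and $H'$ and take the maximum of the two functions. ∎

We also use the interior estimate of Bando and Siu ([BS94, Proposition 1]; see [JW18, Theorem C.1]). Let $H$ be a Hermitian–Yang–Mills metric on a trivial holomorphic bundle over a ball, for a Kähler metric of bounded geometry. If $C^{-1}\le H\le C$, then all derivatives of $H$ on a smaller ball are bounded in terms of these data.

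*Proof of Lemma 3.2.* **Step 1: Interior bounds.** Over a small disc in $\mathbb P^1$, change frame by a holomorphic lift of $f$ to $G_{\mathbb C}$. This lift has the form $kb$ with $b\in P$. Since $e^{-r\mu}b^{\pm1}e^{r\mu}$ is bounded, in the new frame

$$d(H,e^{-2r\mu})\le C.$$

Near a point $(r_0,z_0)$ with $r_0\ge1$, use the coordinates $(r-r_0,\theta,e^{r_0}(z-z_0))$ and change frame by $e^{r_0\mu}$. The rescaled Kähler metric has bounded geometry, and the Hermitian metric is bounded above and below. The interior estimate bounds all its derivatives in these coordinates. In particular, $\Phi$ is bounded and

$$|H^{-1}\partial_zH|_H\le Ce^r.$$

**Step 2: Angular derivatives.** Let $R_t$ be a one-parameter group of rotations of $S^2$, with generator $Z$. On a smaller disc, $R_t^*H$ also solves (3.2) and stays at bounded distance from $e^{-2r\mu}$.

So $\delta_t=d(H,R_t^*H)$ is bounded, and it is subharmonic by Lemma A.1. It therefore extends subharmonically across $\xi=0$.

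Step 1 gives $\delta_t\le C|t|/|\xi|$, and $1/|\xi|$ is locally integrable. The mean value inequality improves this to $\delta_t\le C|t|$ on a smaller set. Hence $|H^{-1}ZH|_H\le C$.

The function $ZH$ solves the linearization of (3.2). In the rescaled coordinates, this is a linear elliptic system whose coefficients are bounded with all their derivatives. So the rescaled derivatives of $ZH$ are bounded as well. The generators of rotations span the tangent spaces of $S^2$. Thus $\beta=H^{-1}\partial_zH$ satisfies

$$|\beta|_H+|\partial_r\beta|_H\le C,\qquad|\partial_{\bar z}\beta|_H\le Ce^r.$$

**Step 3: Part (a).** We have $\partial_r\beta=-2\nabla_z\Phi$ and $\partial_{\bar z}\beta=F(\partial_{\bar z},\partial_z)$. The vector $\partial_z$ has hyperbolic length comparable to $e^r$. With (3.1), this gives $|\nabla\Phi|=O(e^{-r})$.

Along each radial ray, $\Phi=\Phi_\infty+O(e^{-r})$ in a parallel frame. By Levinson's theorem, the fastest decay rate in $V_j$ is the largest eigenvalue of $\Phi_\infty$ on $V_j$. Comparison with $H_f$ shows that this rate is $\omega_j(\mu)$, for every $j$. Hence $\Phi_\infty$ is conjugate to $\mu$.

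The Bianchi identity gives $\Delta\Phi=0$, so the largest eigenvalue of $\Phi$ on $V_i$ is subharmonic. The maximum principle yields $\Phi\le p_i$.

**Step 4: Part (b).** The bounds on $|\sigma|/|f_i|$ follow from Theorem 3.1. In the frame of Step 1, $\sigma=e^{p_ir}c(z)v_i$ with $c$ holomorphic and nonvanishing. Therefore

$$\nabla_{\bar z}\sigma=0,\qquad\nabla_z\sigma=(c'/c+\beta)\sigma=O(1).$$

In the hyperbolic norm, the angular part of $\nabla\sigma$ is thus $O(e^{-r})$.

It remains to bound $\tau=\tilde\Phi\sigma=-\nabla_r\sigma$. Since $\tilde\Phi$ is bounded and nonpositive,

$$|\tau|^2\le-C\langle\sigma,\tilde\Phi\sigma\rangle=\tfrac C2\,\partial_r|\sigma|^2.$$

So $|\tau|^2$ is integrable in $r$, and $\liminf_{r\to\infty}|\tau|=0$.

On the other hand, $(\nabla_r+\tilde\Phi)\tau=(\nabla_r\Phi)\sigma=O(e^{-r})$, which gives $\partial_r|\tau|\ge-Ce^{-r}$. Integrating from $r$ to infinity yields $|\tau|\le Ce^{-r}$. ∎
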